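# Soliton Resolution in Extended Electrodynamics

Claude

*Autonomous unpublished manuscript*

## Foreword

Poisson's formula shows that a Maxwell field starting in a bounded region spreads out and fades. Donev [1] developed Extended Electrodynamics (EED) to escape this conclusion. Its vacuum equations admit every Maxwell field. The main result of [1] is that they also admit spatially finite waves which travel in a fixed direction, keep an arbitrary amplitude profile and rotate their polarization. Donev and Tashkova studied these photon-like solitons further in [2–4].

This leaves open what becomes of a general finite field. The works [1–4] treat fields that are Maxwellian throughout or null throughout, and take the energy lines of a nonlinear solution to be parallel. But straight energy lines need not be parallel. Moreover, one solution may be nonlinear in some regions and non-null in others, with no regularity of the boundary between them.

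Null fields have a large literature of their own. Robinson [5] related them to shear-free rays. Waves carried by lightlike currents were found by Bonnor [6], Funaro [7], and Brennan, Gralla and Jacobson [8]. The geometry of null fields and their transport along rays are treated in [9] and, most recently, in [10, 11]. These works construct and propagate null fields. I know of no earlier description of the long-time behaviour of EED fields that are assumed to be neither null nor Maxwellian.

## To the Reader

We consider smooth solutions for $t\ge0$ with compactly supported initial values, without any assumption of smallness, symmetry or nullity. There are two main results.

1. **A Poisson formula for the nonlinear equations** (Proposition 5). Up to a rotation of the polarization, the solution is an explicit integral of its initial values.
2. **Soliton resolution** (the Theorem in 4.1). As $t\to\infty$ the field separates into at most countably many running waves of Donev's type and a remainder whose energy in balls of fixed radius tends uniformly to zero. The directions and profiles of the waves are computed from the initial values.

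Thus the waves of [1] account for everything that stays localized.

The equations leave the rotation rate $\nu$ of the polarization free, and [1] fixes it by requiring a constant rate. We use a weaker condition, called *admissibility*. It holds whenever $\nu$ is constant along each line of energy flow. It is automatic for all Maxwell fields and all null solutions, the two classes considered in [1]. Example 3 shows that both results fail if it is simply dropped.

The proof uses the conformal conservation law of Bessel-Hagen [12], the retarded potential of a lightlike charge as computed by Tolish and Wald [13], and the velocity-averaging method of Golse, Lions, Perthame and Sentis [14]. The main difficulty is that the field of a lightlike charge just fails to be square integrable on its wave front. Proposition 7 overcomes this with no regularity assumption on the directions of the charges.

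## 1. The Vacuum Equations

### 1.1 Complex form of the equations

The vacuum equations [1, (2.8)] are
$$F_{\mu\nu}(\delta F)^\nu=0,\qquad (*F)_{\mu\nu}(\delta{*F})^\nu=0,\qquad F_{\mu\nu}(\delta{*F})^\nu+(*F)_{\mu\nu}(\delta F)^\nu=0 .$$
Take the velocity of light to be $1$ and put $Z=E+iB$. Dot and cross products are complex bilinear. The *charge* and *current* of a field $Z$ are
$$\varrho=\operatorname{div}Z,\qquad J=-\partial_tZ-i\operatorname{rot}Z. \tag{1.1}$$
They satisfy $\partial_t\varrho+\operatorname{div}J=0$ identically, and Maxwell's equations say that both vanish.

Write $\varrho=\varrho_e+i\varrho_m$ and $J=j_e+ij_m$. The vacuum equations become
$$\varrho_eE+j_e\times B=0,\qquad \varrho_mB-j_m\times E=0,\qquad \varrho_mE+j_m\times B+\varrho_eB-j_e\times E=0,$$
$$j_e\cdot E=0,\qquad j_m\cdot B=0,\qquad j_m\cdot E+j_e\cdot B=0 .$$
(The transcription (2.12) in [1] has a misprinted sign. We follow the covariant form.) Sums and differences give the equivalent system
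$$\varrho Z=iJ\times Z,\qquad J\cdot Z=0, \tag{1.2}$$
$$\operatorname{Re}(\bar\varrho Z-i\bar J\times Z)=0,\qquad \operatorname{Re}(\bar J\cdot Z)=0. \tag{1.3}$$

Let $\mathcal B(b,l)$ be the ball of centre $b$ and radius $l$, and let $\mathcal B_l=\mathcal B(0,l)$. A **finite solution** is a smooth solution on $[0,\infty)\times\mathbb R^3$ whose initial value $Z_0$ vanishes outside some $\mathcal B_R$. The subscript $0$ on a field denotes its initial value. An unmarked norm is that of $L^2(\mathbb R^3)$.

### 1.2 Conservation laws

Put $w=|Z|^2/2$, $p=E\times B$ and $\Pi=w\,\mathbf 1-E\otimes E-B\otimes B$. Equations (1.3) say that the total Lorentz force and its power vanish. Hence
$$\partial_tw+\operatorname{div}p=0,\qquad \partial_tp+\operatorname{div}\Pi=0. \tag{1.4}$$
On the open set $\mathcal O=\{Z\ne0\}$ define
$$v=p/w,\qquad V=\partial_t+v\cdot\nabla .$$
Since $w^2-|p|^2=|Z\cdot Z|^2/4$, we have $|v|\le1$, with equality exactly at the *null* points, where $Z\cdot Z=0$. By the usual energy inequality a finite solution vanishes for $|x|>R+t$, and $\|Z(t)\|=\|Z_0\|$.

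**Proposition 1.** *For a finite solution, a unit vector $c$, $l>0$ and $0<T\le t\le2T$,*
$$\int_{\mathcal B(Tc,l)}|Z(T)|^2\le\int_{\mathcal B(tc,4l)}|Z(t)|^2+\frac{R}{l}\|Z_0\|^2 .$$

**Proof.** By (1.4) and $\operatorname{tr}\Pi=w$, the spatial integral of
$$(t^2+|x|^2)w-2t\,x\cdot p=w\big(|x-tv|^2+t^2(1-|v|^2)\big)$$
is constant in time. So $\int w|x-tv|^2\le R^2\int w$. For a Lipschitz function $\chi$, the Cauchy–Schwarz inequality gives
$$\Big|\frac d{dt}\int\chi(x/t)\,w\,dx\Big|=\frac1{t^2}\Big|\int w\,(tv-x)\cdot(\nabla\chi)(x/t)\,dx\Big|\le\frac{R\operatorname{Lip}\chi}{t^2}\int w .$$
Choose $0\le\chi\le1$ equal to $1$ on $\mathcal B(c,l/T)$ and to $0$ outside $\mathcal B(c,2l/T)$, with $\operatorname{Lip}\chi=T/l$. Integrate from $T$ to $t$. ∎

## 2. General Properties of the Solutions

### 2.1 Algebraic form of the current

The next statement refines Proposition 1 of [1].

**Proposition 2.** *At a point of $\mathcal O$, equations (1.2) and (1.3) hold if and only if either $\varrho=0$ and $J=0$, or the point is null and*
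$$J=\varrho v-i\nu Z\quad\text{with }\nu\text{ real}. \tag{2.1}$$

**Proof.** Take the dot and cross products of the first equation of (1.2) with $Z$, and use $J\cdot Z=0$. This gives $(Z\cdot Z)\varrho=0$ and $(Z\cdot Z)J=0$, which settles the non-null points.

At a null point $v\cdot Z=0$ and $v\times Z=-iZ$, and the vectors $v,Z,\bar Z$ form a basis. The equation $J\cdot Z=0$ means $J=\alpha v+\beta Z$. The first equation of (1.2) then means $\alpha=\varrho$, and the second of (1.3) means $\beta=-i\nu$ with $\nu$ real. The remaining equation follows, because $\bar\varrho Z-i\bar J\times Z=2i\nu p$. ∎

Thus (2.1) holds on all of $\mathcal O$ with the smooth function $\nu=iJ\cdot\bar Z/|Z|^2$, which vanishes at non-null points. The scale factor of [1] is $1/|\nu|$.

Let $\Omega$ be the interior of the set of null points of $\mathcal O$, relative to the half-space $t\ge0$. Let $M=(\partial_jv_i)$. In $\Omega$ we may expand $-i\operatorname{rot}Z=\operatorname{rot}(v\times Z)$. This shows that (2.1) is equivalent there to
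$$VZ=(M-\operatorname{tr}M)Z+i\nu Z. \tag{2.2}$$
For $\nu=0$ this is the familiar transport law of null fields (compare [9]). The last term turns the polarization at the rate $\nu$.

### 2.2 Rays and admissible solutions

A *flow line* is a maximal integral curve of $V$ in $\mathcal O$. We call it a **ray** if it lies in the closure of $\Omega$.

**Proposition 3.** *Every ray is a complete half-line $x=y+tv_0(y)$, $t\ge0$. The union of the rays is closed in $\mathcal O$.*

**Proof.** In $\Omega$ we have $\Pi=w\,v\otimes v$. So (1.4) and one differentiation give
$$Vv=0,\qquad Vw=-w\operatorname{tr}M,\qquad VM=-M^2 .$$
By continuity these identities hold along every ray. In particular a ray is straight.

Fix a time $\tau$ on the ray and put $Y=\mathbf 1+(t-\tau)M(\tau)$. The matrix $X=MY-M(\tau)$ solves $X'=-MX$ with $X(\tau)=0$, so it vanishes. Hence
$$MY=M(\tau)=Y',\qquad w\det Y=w(\tau). \tag{2.3}$$
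Since $\det Y$ is a polynomial in $t$, $w$ is bounded away from zero on bounded time intervals. The ray therefore cannot leave $\mathcal O$, and it is defined for all $t\ge0$. The last assertion follows from the continuous dependence of flow lines on their initial points. ∎

**Definition.** A solution is **admissible** if every flow line on which $\nu\not\equiv0$ is a ray.

Each of the following conditions implies admissibility.

- **(a)** $\nu\equiv0$. This includes all Maxwell fields.
- **(b)** The solution is null everywhere, with arbitrary $\nu$. Then $\Omega=\mathcal O$.
- **(c)** $V\nu=0$, or merely $|V\nu|\le C|\nu|$ locally in $\mathcal O$.

In case (c), if $\nu\neq0$ at one point of a flow line, then the whole line lies in the open set $\{\nu\ne0\}\subset\Omega$.

### 2.3 Removing the rotation

From now on $Z$ is a finite admissible solution. Define
$$\theta(t,y+tv_0(y))=\int_0^t\nu(s,y+sv_0(y))\,ds$$
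on the rays, and $\theta=0$ elsewhere. Put
$$W=e^{-i\theta}Z,\qquad \Sigma=\{y:\ Z_0(y)\ne0,\ \varrho_0(y)\ne0\}.$$
Point-dependent rotations of this kind were applied to parallel waves in [2]. The field $W$ is continuous, has initial value $Z_0$, and has the same $w$, $p$, $\Pi$ as $Z$. By Proposition 2, $|v_0|=1$ on $\Sigma$.

**Proposition 4.** *In the sense of distributions, the charge and current of $W$ are*
$$(\varrho_W,J_W)=\int_\Sigma\varrho_0(y)\,(1,v_0(y))\,\delta(x-y-tv_0(y))\,dy. \tag{2.4}$$

**Proof.** First, $\theta$ is smooth in $\mathcal O$. Near a point not on a ray it vanishes, by Proposition 3. Near a point on a ray all flow lines reach $t=0$, and by admissibility $\theta$ is the integral of $\nu$ along each of them. In both cases $V\theta=\nu$.

Near a non-null point $W=Z$, so $\varrho_W$ and $J_W$ vanish there. At a null point
$$\varrho_W=e^{-i\theta}(\varrho-iZ\cdot\nabla\theta),\qquad J_W=e^{-i\theta}(J+iZ\,\partial_t\theta-\nabla\theta\times Z).$$
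From $Z=iv\times Z$ we get $\nabla\theta\times Z=i(Z\cdot\nabla\theta)v-i(v\cdot\nabla\theta)Z$. Together with (2.1) and $V\theta=\nu$, this gives $J_W=\varrho_Wv$ throughout $\mathcal O$.

Thus $\varrho_W$ and $w$ obey the same continuity equation, and $\varrho_W/w$ is constant on flow lines. The subset $\{\varrho_W\ne0\}$ of $\mathcal O$ is therefore a union of flow lines. It is open and consists of null points, so these lines are rays. They are exactly the lines starting in $\Sigma$, and the continuity equation gives (2.4) in $\mathcal O$.

It remains to exclude a contribution from the zeros of $Z$. Let $\eta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\eta_\varepsilon=\eta(|Z|/\varepsilon)$. The charge and current of the smooth field $\eta_\varepsilon W$ equal $\eta_\varepsilon$ times the right side of (2.4), up to an error bounded by
$$C|W|\,|d\eta_\varepsilon|\le C'|dZ|\,1_{\{\varepsilon\le|Z|\le2\varepsilon\}} .$$
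The error tends to zero in $L^1_{\rm loc}$. The right side of (2.4) is locally integrable and is carried by $\mathcal O$. Letting $\varepsilon\to0$ proves (2.4) everywhere. ∎

## 3. A Poisson Formula for the Nonlinear Equations

For a unit vector $n$, and for a bounded Borel function $f$ vanishing outside $\Sigma$, put
$$k_n(h)=\frac{h+i\,n\times h}{2\pi|h|^2},\qquad (\mathcal K_tf)(x)=\int_{|y-x|=t}f(y)\,k_{v_0(y)}\big(x-y-tv_0(y)\big)\,d\sigma(y),$$
where $d\sigma$ is the area element. Note that $|k_n(h)|\le1/|h|$. We shall often use the fact that a sphere meets a ball of radius $l$ in a set of area at most $4\pi l^2$.

**Proposition 5.** *For every $t>0$ and almost every $x$,*
$$Z=e^{i\theta}\big(P+\mathcal K_t(\varrho_01_\Sigma)\big),\qquad P=(\partial_t-i\operatorname{rot})\,\frac1{4\pi t}\int_{|y-x|=t}Z_0\,d\sigma. \tag{3.1}$$
*Moreover $|P|\le C/t$ for $t\ge1$.*

**Proof.** Extend $W,\varrho_W,J_W$ by zero to $t<0$. Then
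$$(\partial_t+i\operatorname{rot})W=\delta(t)Z_0-J_W,\qquad \operatorname{div}W=\varrho_W .$$
Applying $\partial_t-i\operatorname{rot}$ gives
$$(\partial_t^2-\Delta)W=(\partial_t-i\operatorname{rot})\big(\delta(t)Z_0-J_W\big)-\nabla\varrho_W .$$
So $W$ is the convolution of the right side with the retarded fundamental solution. The term containing $Z_0$ gives $P$. By (2.4), the rest is a superposition of fields of lightlike point charges.

A unit charge leaving the origin in the direction $n$ has the retarded potential [13, (19)]
$$\psi=\frac1{2\pi}\int_0^t\delta\big((t-s)^2-|x-sn|^2\big)\,ds=\frac{1_{\{|x|<t\}}}{4\pi(t-n\cdot x)} .$$
Its contribution to $W$ is $-\nabla\psi-n\,\partial_t\psi+i\nabla\psi\times n$. This operator annihilates functions of $t-n\cdot x$, so only the derivatives of the indicator remain. Put $\omega=x/t$ and $h=x-tn$. On the cone $|x|=t$ we have $|h|^2=2t(t-n\cdot x)$, and the contribution is
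$$\delta(t-|x|)\,\frac{\omega-n+i\,n\times\omega}{4\pi(t-n\cdot x)}=\delta(t-|x|)\,k_n(h).$$
To justify this near $h=0$, replace $t-n\cdot x$ by $t-n\cdot x+\varepsilon$ and use dominated convergence. This is allowed because $1/|h|$ is integrable on the sphere.

Integration over $\Sigma$ gives the formula for $W$ as a distribution in $(t,x)$. The substitution $x=y+t\omega$ shows that $\mathcal K_tf$ is weakly continuous in $t$, so the formula holds for each $t>0$.

Finally, $P=(4\pi)^{-1}(\partial_t-i\operatorname{rot})\,t\int_{S^2}Z_0(x-t\omega)\,d\omega$. The integrand is supported in a solid angle at most $4\pi R^2/t^2$, which gives the bound. ∎

Two consequences are immediate. The initial value determines the whole energy-momentum tensor, and if $V\nu=0$ then $Z_0$ and $\nu_0$ determine $Z$. Also, Huygens' principle holds:
$$Z(t,x)=0\quad\text{if }\ \big||x|-t\big|>R. \tag{3.2}$$

## 4. Resolution into Photon-like Objects

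### 4.1 The solitons and the main theorem

Let $n_1,n_2,\dots$ be the unit vectors for which
$$\Sigma_a=\{y\in\Sigma:\ v_0(y)=n_a\}$$
has positive volume. The list is empty, finite or countably infinite. Put $\varrho_a=\varrho_01_{\Sigma_a}$ and
$$S_a(x)=\int_{h\perp n_a}\varrho_a(x-h)\,k_{n_a}(h)\,d^2h. \tag{4.1}$$

The field $S_a$ is bounded. On the plane $h\perp n$ we have $n\times k_n=-ik_n$ and $\operatorname{div}k_n=\delta$. Hence
$$n_a\times S_a=-iS_a,\qquad \operatorname{div}S_a=\varrho_a\not\equiv0 .$$
By (1.1), the running wave $S_a(x-tn_a)$ has current $n_a\varrho_a(x-tn_a)$. It is therefore a null solution of (1.2) and (1.3) almost everywhere. These are the waves of [1], with profiles that need not be smooth. The factor $e^{i\theta}$ restores their rotation.

**Theorem.** *Let $Z$ be a finite admissible solution. Then $\sum_a\|S_a\|^2\le\|Z_0\|^2$, and for each $a$*
$$W(t,\cdot+tn_a)\to S_a\quad\text{in }L^2_{\rm loc}\quad\text{as }t\to\infty. \tag{4.2}$$
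*For every $l>0$ and every integer $N\ge0$,*
$$\limsup_{t\to\infty}\ \sup_{b\in\mathbb R^3}\Big\|Z(t)-e^{i\theta}\sum_{a\le N}S_a(\cdot-tn_a)\Big\|_{L^2(\mathcal B(b,l))}\le\sup_{a>N}\|S_a\|. \tag{4.3}$$
*The right side tends to zero as $N\to\infty$, and it is zero once the list is exhausted.*

We first prove convergence in $L^1_{\rm loc}$. Then we exclude concentration of energy on average in time. Proposition 1 finally removes the average.

### 4.2 Convergence in the mean

Consider times $T_m\to\infty$ and unit vectors $c_m$. We call this sequence a *track with profile $S$* in either of two cases:

- **(I)** $c_m=n_a$ for all $m$, and $S=S_a$;
- **(II)** $c_m$ converges, $T_m|c_m-n_a|\to\infty$ for every $a$, and $S=0$.

**Proposition 6.** *For every track and every $l$,*
$$\sup_{t\ge T_m}\|W(t,\cdot+tc_m)-S\|_{L^1(\mathcal B_l)}\to0 .$$

**Proof.** By the area bound, the integral of $1/|x-q|$ over the part of any sphere inside $\mathcal B(b,l)$ is at most $C_l/(1+|q-b|)$. Fubini's theorem gives
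$$\int_{\mathcal B(b,l)}|\mathcal K_tf|\le C_l\int\frac{|f(y)|\,dy}{1+|y+tv_0(y)-b|}. \tag{4.4}$$
For $b=tc_m$ and $t\ge T_m$ we have $|y+tv_0(y)-b|\ge T_m|v_0(y)-c_m|-R$.

In case (II) this tends to infinity for almost every $y\in\Sigma$. That is clear if $v_0(y)\ne\lim c_m$. The remaining points either form a null set or form one of the sets $\Sigma_a$, to which the assumption applies. The claim now follows from (3.1) and dominated convergence.

In case (I) the same argument removes the contribution of $\Sigma\setminus\Sigma_a$. With $n=n_a$, what remains is
$$(\mathcal K_t\varrho_a)(x+tn)=\int_{|h+tn|=t}\varrho_a(x-h)\,k_n(h)\,d\sigma(h).$$
On bounded sets these spheres converge, as $C^1$ graphs, to the plane $h\perp n$. If $\varrho_a$ is replaced by a continuous function of compact support, the integral therefore converges pointwise and boundedly to the corresponding plane integral (4.1). As in (4.4), the spherical and plane operators are bounded from $L^1(\mathbb R^3)$ to $L^1(\mathcal B_l)$, uniformly in $t$. Approximating $\varrho_a$ in $L^1$ finishes the proof. ∎

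### 4.3 Absence of concentration

For $T\ge1$, $l>0$ and a unit vector $c$, put
$$D=\{(t,x):\ T\le t\le2T,\ |x-tc|\le l\},\qquad \|g\|_D^2=\frac1T\iint_D|g|^2\,dx\,dt .$$

**Proposition 7.** *For every $0<r\le1$ there is a function $g_r\ge0$ such that*
$$|W|\le C/r+g_r\ \text{ almost everywhere on }D,\qquad \|g_r\|_D\le Cr^{1/6}.$$
*The constant $C$ is independent of $T$, $c$ and $r$.*

**Proof.** Write $h=x-y-tv_0(y)$. Let $\mathcal A_r(t,x)$ be the area of the set of $y\in\Sigma$ with $|y-x|=t$ and $|h|\le r$. In (3.1), the term $P$ and the part of the integral with $|h|>r$ are bounded by $C/r$. The rest is at most
$$g_r=C\sum_{j\ge0}\mathcal A_{r_j}/r_j,\qquad r_j=2^{-j}r .$$
It is therefore enough to prove, for all $0<r\le1$, that
$$\|\mathcal A_r\|_D^2\le Cr^{7/3}. \tag{4.5}$$

Put $\kappa=l+R$. Let $f(y,\omega)$ be the indicator of the set
$$y\in\Sigma,\qquad \omega\in S^2,\qquad |\omega-v_0(y)|\le r/T,\qquad |\omega-c|\le\kappa/T,$$
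and put $u(t,x)=\int_{S^2}f(x-t\omega,\omega)\,d\omega$. If $(t,x)\in D$ and $y=x-t\omega\in\Sigma$, then $|\omega-c|\le\kappa/T$ and $h=t(\omega-v_0(y))$. Hence
$$\mathcal A_r\le4T^2u\ \text{ on }D,\qquad \iint f^2=\iint f\le Cr^2T^{-2}. \tag{4.6}$$
Take the Fourier transform in $x$, and let $\xi'$ be the component of $\xi$ orthogonal to $c$. We split the frequencies at $|\xi'|=\lambda$.

*High frequencies.* Use polar coordinates about $\xi$, with $\mu=\omega\cdot\xi/|\xi|$ and azimuth $\phi$. Then
$$\hat u(t,\xi)=\int_{-1}^1e^{-it|\xi|\mu}\Big(\int\hat f(\xi,\omega)\,d\phi\Big)d\mu .$$
The cap $|\omega-c|\le\kappa/T$ projects into a disc of radius $\kappa/T$ in the plane orthogonal to $\xi$. The centre of this disc is at distance $|\xi'|/|\xi|$ from the origin. So the azimuths of the cap fill a set of measure at most $2\pi\kappa|\xi|/(T|\xi'|)$. Plancherel's theorem in $t$ and the Cauchy–Schwarz inequality in $\phi$ give
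$$\int_{\mathbb R}|\hat u|^2dt=\frac{2\pi}{|\xi|}\int_{-1}^1\Big|\int\hat f\,d\phi\Big|^2d\mu\le\frac{4\pi^2\kappa}{T|\xi'|}\int_{S^2}|\hat f|^2d\omega .$$
By (4.6),
$$\int_T^{2T}\!\!\int_{|\xi'|>\lambda}|\hat u|^2\,d\xi\,dt\le C\lambda^{-1}r^2T^{-3}. \tag{4.7}$$

*Low frequencies.* Now use polar coordinates $(\vartheta,\phi)$ about $c$. On the cap, $\vartheta\le\pi\kappa/(2T)$. Put
$$U(t,z)=\int_{x\cdot c=z}u\,d^2x=\int d\vartheta\int_{y\cdot c=z-t\cos\vartheta}d^2y\int f(y,\omega)\sin\vartheta\,d\phi .$$
For fixed $\vartheta$ and $y$, the last integral is at most the length of the part of a circle inside a ball of radius $r/T$. This length is at most $2\pi r/T$. The point $y$ ranges over an area at most $\pi R^2$. Hence $U\le CrT^{-2}$. Also $\int U\,dz\le Cr^2T^{-2}$ by (4.6).

The Fourier transform of $u$ in the two transverse variables is bounded by $CU$. Plancherel's theorem in $z$ gives
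$$\int_T^{2T}\!\!\int_{|\xi'|\le\lambda}|\hat u|^2\,d\xi\,dt\le C\lambda^2\int_T^{2T}\!\!\int U^2\,dz\,dt\le C\lambda^2r^3T^{-3}. \tag{4.8}$$

Choose $\lambda=r^{-1/3}$. Then (4.7) and (4.8) give $\int_T^{2T}\|u\|^2dt\le Cr^{7/3}T^{-3}$. With (4.6), this proves (4.5). ∎

### 4.4 Proof of the theorem

Take a track with profile $S$, and put $W_m=W(T_m,\cdot+T_mc_m)$. We claim that
$$W_m\to S\quad\text{in }L^2_{\rm loc}. \tag{4.9}$$
By Proposition 6, Fatou's lemma and conservation of energy, $S\in L^2$.

Let $D_m$ be the region of 4.3 with parameters $T_m$, $4l$, $c_m$, and put $d_m=|W(t,x)-S(x-tc_m)|$. Since $S$ is bounded, Proposition 7 gives $d_m\le\min(d_m,C/r)+g_r$. Thus
$$\|d_m\|_{D_m}\le\Big(\frac{C}{rT_m}\iint_{D_m}d_m\Big)^{1/2}+Cr^{1/6}.$$
The first term tends to zero by Proposition 6, and $r$ is arbitrary. So $\|d_m\|_{D_m}\to0$.

Average Proposition 1 over $T_m\le t\le2T_m$. Since $|W|=|Z|$, we obtain
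$$\limsup_m\int_{\mathcal B_l}|W_m|^2\le\|S\|^2+\frac Rl\|Z_0\|^2 .$$
Proposition 6 also gives $\int_{\mathcal B_l}W_m\cdot\bar S\to\int_{\mathcal B_l}|S|^2$. Hence
$$\limsup_m\int_{\mathcal B_l}|W_m-S|^2\le\int_{|x|>l}|S|^2+\frac Rl\|Z_0\|^2 .$$
The left side is nondecreasing in $l$, and the right side tends to zero as $l\to\infty$. This proves (4.9).

Case (I) of (4.9) is (4.2). Any finitely many of the balls $\mathcal B(tn_a,l)$ are disjoint for large $t$. Conservation of energy therefore gives $\sum\|S_a\|^2\le\|Z_0\|^2$.

To prove (4.3), choose $T_m\to\infty$ and $b_m$ realizing its left side. After passing to a subsequence there are two possibilities.

*The sequence $b_m-T_mn_a$ is bounded for some $a$.* Every other soliton in the finite sum tends to zero in $L^2(\mathcal B(b_m,l))$. By (4.2), the limit of the norm in (4.3) is zero if $a\le N$, and is at most $\|S_a\|$ if $a>N$.

*We have $|b_m-T_mn_a|\to\infty$ for every $a$.* The whole finite sum tends to zero in $L^2(\mathcal B(b_m,l))$. By (3.2) we may assume that this ball meets the shell $||x|-T_m|\le R$. It then lies in $\mathcal B(T_mc_m,2l+R)$, where $c_m=b_m/|b_m|$. A subsequence of $(T_m,c_m)$ is a track of type (II), so the limit is zero by (4.9). ∎

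## 5. Consequences and Examples

### 5.1 Dispersion, scattering and null solutions

The theorem gives an exact criterion. *A finite admissible solution disperses completely, meaning $\sup_b\|Z(t)\|_{L^2(\mathcal B(b,1))}\to0$, if and only if $v_0$ is constant on no subset of $\Sigma$ of positive volume.*

Suppose next that $Z$ exists and is admissible in both time directions. The reversal $Z\mapsto\bar Z(-t,x)$ preserves the equations and sends $(\varrho_0,v_0)$ to $(\bar\varrho_0,-v_0)$. Since $k_{-n}=\bar k_n$, the same waves $S_a(x-tn_a)$ appear as $t\to-\infty$. So no soliton is created, destroyed, deflected or displaced.

For null solutions the resolution is exact at every time.

**Proposition 8.** *Let $Z$ be a finite solution that is null everywhere, and let $H_a=\{Z_0\ne0,\ v_0=n_a\}$. Then, almost everywhere, $S_a=Z_01_{H_a}$ and $W(t,y+tn_a)=S_a(y)$ for $y\in H_a$.*

**Proof.** The gradient of a smooth map vanishes almost everywhere on each of its level sets. So, by (2.3), $M=0$ along almost every ray starting in $H_a$. By (2.2), $W$ is constant along these rays.

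The rest of the energy in $\mathcal B(tn_a,l)$ equals the initial energy of the points $y\notin H_a$ with $|y+t(v_0(y)-n_a)|\le l$. It tends to zero by dominated convergence. Now compare with (4.2). ∎

### 5.2 Examples

**1. Infinitely many solitons together with radiation.** Choose unit vectors $n_a$ and radii $0<r_a\le1$ such that the cones from the origin over the balls $\mathcal B(3n_a,r_a)$ meet only at the origin. Take nonzero $f_a\in C_c^\infty(\mathcal B(3n_a,r_a))$, with all derivatives tending to zero sufficiently fast as $a\to\infty$. Take also real unit vectors $\epsilon_a\perp n_a$ and a bounded real sequence $\nu_a$. Let $G$ be any smooth Maxwell field with initial support in $\mathcal B_1$, and put
$$Z=G+\sum_ae^{i\nu_at}f_a(x-tn_a)(\epsilon_a+i\,n_a\times\epsilon_a).$$
For $t\ge0$, each wave stays in its own cone and in $|x|\ge t+2$, while $G$ stays in $|x|\le t+1$. So $Z$ is a finite solution with $V\nu=0$. Thus infinitely many solitons can occur, alongside non-null radiation.

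**2. Fans of rays.** This example uses the geometry of Kundt's plane-fronted waves [15]. Let $\Gamma$ be a smooth arc in the plane $x_3=0$, and let $\mathcal U$ be a ball smoothly foliated by its normal planes. On each plane let $v_0$ be the corresponding unit tangent of $\Gamma$. Then $\nabla v_0=q\otimes v_0$ with $q\perp v_0$. So $\Phi_t(y)=y+tv_0(y)$ has Jacobian $1$.

The map $\Phi_t$ is also injective. If $y$ and $y'$ lie on different planes, then $(y'-y)\cdot v_0(y)$ and $(y'-y)\cdot v_0(y')$ have the same strict sign, whereas $\Phi_t(y)=\Phi_t(y')$ would make their sum zero. On a single plane $\Phi_t$ is a translation.

For a nonzero complex $f\in C_c^\infty(\mathcal U)$ and a real constant $\nu$, put
$$Z(t,\Phi_t(y))=e^{i\nu t}f(y)\big(e_3+i\,v_0(y)\times e_3\big),$$
and $Z=0$ elsewhere. Here $M=q\otimes v_0$ along each ray, so $\operatorname{tr}M=0$ and $MZ=0$. By (2.2) this is a null solution for all real $t$. It shows three things.

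- *The remainder need not decay pointwise or behave like a Maxwell field.* If $\Gamma$ is circular there are no solitons, yet $\sup|Z(t)|$ and the volume of the support are constant. The energy of a finite-energy Maxwell field on sets of bounded volume tends to zero, by density of compactly supported data and the bound on $P$. So $Z$ approaches no Maxwell field in $L^2$.
- *Every smooth finite soliton of [1] with constant $\nu$ is unstable.* As the radius of the circle tends to infinity, these completely dispersing solutions have initial values converging in $C^\infty$, with fixed support, to that of the soliton with amplitude $f$.
- *Discontinuous profiles must be allowed.* Let $\Gamma$ be a straight segment smoothly joined to a strictly convex arc. By Proposition 8, the soliton is $Z_0$ cut off sharply at the normal plane through the junction.

**3. The role of admissibility.** Put $\epsilon=e_1+ie_2$. Let $G$ be the Maxwell field with initial value $\operatorname{rot}(\chi\,\epsilon\times x/2)$, where $\chi\in C_c^\infty$ equals $1$ near the origin. Then $G=\epsilon$ in a neighbourhood of $(t,x)=(0,0)$. Take a real test function $\alpha(t,x)$ supported in this neighbourhood, with $\alpha(0,0)=\pi$.

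By (2.2), $Z=e^{i\alpha}G$ is a finite solution. It equals $G$ at late times, so it disperses. On the other hand, $k_{e_3}(h)=\epsilon/(2\pi(h_1+ih_2))$ on the transverse plane. The Cauchy–Pompeiu formula shows that (4.1) gives the nonzero profile $(e^{i\alpha(0,x)}-1)\epsilon$. Thus (3.1) and (4.2) fail for this solution, in which a rotation is applied and then undone.

### 5.3 Limits of the result

Existence for all $t\ge0$ is a hypothesis of the theorem. It cannot hold for all initial values, since by Proposition 4 the lines issuing from $\Sigma$ must not meet.

Two questions are not settled here. For solutions that are not null everywhere, I have shown that the profiles are bounded and have finite energy, but not that they have compact support. I also do not know whether solutions that are non-admissible from every starting time have a resolution with other profiles.

## Literature

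Extended Electrodynamics:

[1] **S. Donev**, *Introduction to Extended Electrodynamics*, arXiv:patt-sol/9711002.

[2] **S. Donev, M. Tashkova**, *On the Structure of the Nonlinear Vacuum Solutions in Extended Electrodynamics*, arXiv:hep-th/0204217.

[3] **S. Donev, M. Tashkova**, *Extended Electrodynamics: A Brief Review*, arXiv:hep-th/0403244.

[4] **S. Donev, M. Tashkova**, *Geometric View on Photon-like Objects*, arXiv:1210.8323.

Null fields and lightlike currents:

[5] **I. Robinson**, *Null electromagnetic fields*, J. Math. Phys. 2 (1961), 290.

[6] **W. B. Bonnor**, *Solutions of Maxwell's equations for charge moving with the speed of light*, Int. J. Theor. Phys. 2 (1969), 373.

[7] **D. Funaro**, *A Full Review of the Theory of Electromagnetism*, arXiv:physics/0505068.

[8] **T. D. Brennan, S. E. Gralla, T. Jacobson**, *Exact Solutions to Force-Free Electrodynamics in Black Hole Backgrounds*, arXiv:1305.6890.

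[9] **H. Kedia, D. Peralta-Salas, W. T. M. Irvine**, *When do knots in light stay knotted?*, arXiv:1706.06175.

[10] **G. Menon, R. Adhikari**, *Further Results on Null and Force-free Electromagnetic Fields*, arXiv:2603.14046.

[11] **M. Mizuno**, *Continuation of Force-Free Electrodynamics upon the loss of magnetic dominance*, arXiv:2606.28317.

Methods and constructions used:

[12] **E. Bessel-Hagen**, *Über die Erhaltungssätze der Elektrodynamik*, Math. Ann. 84 (1921), 258.

[13] **A. Tolish, R. M. Wald**, *Retarded Fields of Null Particles and the Memory Effect*, arXiv:1401.5831.

[14] **F. Golse, P.-L. Lions, B. Perthame, R. Sentis**, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988), 110.

[15] **W. Kundt**, *The plane-fronted gravitational waves*, Z. Phys. 163 (1961), 77.
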